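\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Ca}{{\rm Cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Quasilinear Choquard equations with Hardy potential:\\ measure data and removable singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We investigate the equation
$$
-\Delta_m u-\frac{\mu}{|x|^m}u^{m-1}=(I_\alpha*u^p)u^q+\varepsilon\omega,
$$
where $1<m<N$, $\mu\geq0$, $p>0$, $q\in\R$, $p+q>m-1$ and $\omega$ is an arbitrary nonnegative measure. We give necessary and sufficient conditions on $\omega$ for solvability in $\R^N$ with $\varepsilon$ small. For $\mu=0$ they cover all pairs $(p,q)$ outside one line segment, including the whole classical range $m=2$, $q=p-1$. We also characterise the removable compact sets, with no exceptional exponents. Away from a broken line in the $pq$ plane these are the null sets of an explicit Bessel capacity. On that line they need not be the null sets of any Bessel capacity.
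\end{abstract}

\section{Introduction and the main results}

This paper deals with the quasilinear equation
\begin{equation}\label{eq}
-\Delta_m u-\frac{\mu}{|x|^m}u^{m-1}=(I_\alpha*u^p)u^q+\varepsilon\omega\quad\mbox{ in }\Omega\subset\R^N
\end{equation}
and with the corresponding inequality
\begin{equation}\label{ineq}
-\Delta_m u-\frac{\mu}{|x|^m}u^{m-1}\geq(I_\alpha*u^p)u^q+\varepsilon\omega\quad\mbox{ in }\Omega.
\end{equation}
Here $\Delta_mu={\rm div}(|\nabla u|^{m-2}\nabla u)$, $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz kernel, the convolution is taken over the open set $\Omega$, $\varepsilon>0$, and $\omega$ is a nonnegative Radon measure. We always assume
\begin{equation}\label{hyp}
1<m<N,\quad \alpha\in(0,N),\quad \mu\geq0,\quad p>0,\quad q\in\R,\quad \sigma:=p+q-m+1>0.
\end{equation}
A function $u$ is called a positive solution of \eqref{eq} or \eqref{ineq} if
\begin{enumerate}
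\item[(i)] $u$ is positive and $m$-superharmonic in $\Omega$, so that $-\Delta_mu$ is a Radon measure (see \cite{HKM});
\item[(ii)] $\mu|x|^{-m}u^{m-1}$ and $(I_\alpha*u^p)u^q$ belong to $L^1_{loc}(\Omega)$;
\item[(iii)] the equation or inequality holds between measures.
\end{enumerate}

The following quantities govern our results:
$$
\gamma=\frac{m+\alpha}{\sigma},\qquad d=m+(m-1)\gamma=(p+q)\gamma-\alpha,\qquad \Gamma(\beta)=\beta^{m-1}\big(N-m-(m-1)\beta\big).
$$
The number $\gamma$ is the scaling exponent of \eqref{eq}. The function $\Gamma$ increases on $[0,\frac{N-m}{m}]$ and decreases afterwards, and its maximum is the Hardy constant $C_H=(\frac{N-m}m)^m$. We put $p_0=\min\{p,q\}$, $p_1=\max\{p,q\}$ and $q_+=\max\{q,0\}$. The Wolff potential and the Riesz capacity are
$$
W\omega(x)=\int_0^\infty\Big(\frac{\omega(B_t(x))}{t^{N-m}}\Big)^{\frac1{m-1}}\frac{dt}t,\qquad
\Ca_{s,r}(K)=\inf\big\{\|f\|_r^r:\ f\geq0,\ I_s*f\geq1\mbox{ on }K\big\},
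$$
where $r>1$, and $\Ca_{s,r}\equiv0$ if $sr\geq N$. The Bessel capacity is denoted by $C_{s,r}$.

Our starting point is the work of Ghergu, Karageorgis and Singh \cite{GKS2}, who found all exponents for which \eqref{ineq} with $\omega=0$ is solvable in an exterior domain; in particular, $\sigma>0$ is necessary there. Earlier results of this type are in \cite{GKS1,LLM,MVS}. To solve that inequality is to solve \eqref{eq} for {\it some} measure. We ask {\it which} measures occur, and which sets can support them.

For the local source term $u^q$ and $\mu=0$, these questions were answered in \cite{AP,BP} when $m=2$ and by Phuc and Verbitsky \cite{PV1,PV2} for all $m$. The condition is then $\omega\leq C\,\Ca_{m,q/(q-m+1)}$. Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV1,BNV2} obtained capacitary criteria for Lane--Emden systems and for products of powers of $u$ and $|\nabla u|$. For the Choquard term, the results known to us concern a single point. Chen and Zhou \cite{CZ1,CZ2} treat $m=2$ with a Dirac mass, and further results on isolated singularities are in \cite{GT,GY,GJY}. One exception is $m=2$, $q=\mu=0$, where \eqref{eq} reduces to an integral equation covered by \cite{KV}.

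Our first result shows that the nonlocal problem is governed by different capacities in different parts of the $pq$ plane.

\begin{theorem}\label{th1}
Let $\Omega=\R^N$ and $\omega\neq0$. Assume that the parameters fall under one of the cases {\rm(A)--(E)} below. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] inequality \eqref{ineq} has a positive solution for some $\varepsilon>0$;
\item[\rm(ii)] equation \eqref{eq} has a positive solution for every small $\varepsilon>0$;
\item[\rm(iii)] $\mu<\Gamma(\gamma)=\gamma^{m-1}(N-d)$, and the condition attached to the case holds for some $C>0$, all compact sets $K$ and all balls $B_t(x)$.
\end{enumerate}
The cases and their conditions are:
\begin{align*}
&{\rm(A)}\quad p_0\gamma>\alpha: && \omega(K)\leq C\,\Ca_{m+\frac{(m-1)\alpha}{p+q},\,\frac{p+q}{\sigma}}(K);\\
&{\rm(B)}\quad \alpha=m,\ q=p-m+1: && \omega(K)\leq C\,\Ca_{m,\frac pq}(K);\\
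&{\rm(C)}\quad q\gamma<\alpha,\ q<m-1: && \int_K(W\omega)^p\leq C\,\Ca_{m+\alpha,\frac p\sigma}(K);\\
&{\rm(D)}\quad q\gamma<\alpha,\ q=m-1: && \int_{B_t(x)}(W\omega)^p\leq Ct^{N-m-\alpha};\\
&{\rm(E)}\quad \mu=0,\ q>m-1: && W\big[(I_\alpha*(W\omega)^p)(W\omega)^q\big]\leq C\,W\omega<\infty\ \mbox{ a.e.}
\end{align*}
\end{theorem}

For the classical Choquard equation, that is, $m=2$, $\mu=0$ and $q=p-1$, the theorem applies to every $p>1$ and every $\alpha$. We are in case (A) if $\alpha<2$, in case (B) if $\alpha=2$, and in one of the cases (C)--(E) if $\alpha>2$.

The theorem also explains the critical lines in \cite[Theorem 1.1]{GKS2} for $\mu=0$. The capacity in (A) is nontrivial precisely when $p+q>\frac{(N+\alpha)(m-1)}{N-m}$, and the one in (C) precisely when $q>m-1-\frac{N-m-\alpha}Np$.

Theorem \ref{th1} leaves two ranges open. The first is the segment $q\gamma=\alpha$, $0<q\leq m-1$, when $\alpha\neq m$; note that $q\gamma=\alpha$ means $mq=\alpha(p-m+1)$. The second arises only for $\mu>0$ and consists of the exponents $q>m-1$ outside (A) and (B).

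Our second result holds for all $p$, $q$ and $\alpha$ in \eqref{hyp}. A compact set $K\subset\Omega$ of Lebesgue measure zero is called {\it removable} if every positive solution of
\begin{equation}\label{hom}
-\Delta_m u-\frac{\mu}{|x|^m}u^{m-1}=(I_\alpha*u^p)u^q
\end{equation}
in $\Omega\setminus K$ extends to a positive solution in $\Omega$. This is the notion used in \cite{PV1}. We define
$$
\cN_\Omega(U)=\chi_\Omega\,\big(I_\alpha*(\chi_\Omega U^p)\big)\,U^{q_+},\qquad \cE_\Omega(\omega)=\int_\Omega\cN_\Omega(W\omega)\,dx.
$$

\begin{theorem}\label{th2}
Let $\Omega$ be bounded, $0\notin\overline\Omega$, $0\leq\mu<C_H$, and let $K\subset\Omega$ be compact with $|K|=0$. Then $K$ is removable if and only if $\cE_\Omega(\omega)=\infty$ for every measure $\omega\neq0$ supported in $K$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $p_0\gamma>\alpha$, then $K$ is removable if and only if $C_{m+\frac{(m-1)\alpha}{p+q},\,\frac{p+q}{\sigma}}(K)=0$.
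\item[\rm(ii)] If $p_0\gamma<\alpha$, or if $p_0\gamma=\alpha=m$, then $K$ is removable if and only if $C_{m,\frac{p_1}{p_1-m+1}}(K)=0$.
\item[\rm(iii)] If $p_0\gamma=\alpha<m$ and $d<N$, then there are no $s>0$, $r>1$ for which the removable sets are exactly those with $C_{s,r}(K)=0$.
\end{enumerate}
\end{theorem}

Up to a constant factor, $\cE_\Omega$ is monotone in $\alpha$. Hence (i) and (ii) show that the critical Hausdorff dimension for removability is in all cases
$$
N-m-(m-1)\min\Big\{\gamma,\frac{m}{(p_1-m+1)_+}\Big\}.
$$
A point fails to be removable if and only if $p_1<\frac{N(m-1)}{N-m}$ and $p+q<\frac{(N+\alpha)(m-1)}{N-m}$. For $m=2$ these are the exponents found in \cite{CZ1}.

The use of Wolff potentials and testing conditions comes from \cite{PV1}. The necessity of (E) follows the scheme of \cite{PV2} once the convolution is frozen, and the passage from $A_1$ weights to capacities is due to Maz'ya and Verbitsky \cite{MV}. The main new tools are a Wolff type inequality for the double integral $\cE_\Omega$ (Lemma \ref{lW}), two estimates for the nonlocal product (Lemmas \ref{lT} and \ref{lX}), and a potential estimate for the Hardy operator (Lemma \ref{lH}).

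The plan of the paper is as follows. Section 2 gathers the background from potential theory. Section 3 contains the necessary conditions for solvability. The nonlocal term is estimated in Section 4 and solutions are constructed in Section 5. The two theorems are proved in Section 6.

\section{Preliminary results}

We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. In sums and suprema, $t$ and $\tau$ run over the radii $2^k$, $k\in\mathbb Z$. The mean of $f$ over $B_t(x)$ is $\av f_t(x)$, the restriction of $\nu$ to $E$ is $\nu_E$, and nonnegative functions are identified with measures. For a cube $Q$, we denote by $\ell_Q$ its side and by $\cD(Q)$ the family of its dyadic subcubes. A weight $\rho$ is in $A_1$ if $\av\rho_t\lesssim\rho$ a.e., uniformly in $t$.

To a measure $\nu$ we associate $M_s\nu(x)=\sup_tt^{s-N}\nu(B_t(x))$ and
$$
y_t(x)=\big(t^{m-N}\nu(B_t(x))\big)^{\frac1{m-1}},\qquad w=W\nu\approx\sum_ty_t,\qquad w_t=\sum_{\tau\geq t}y_\tau.
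$$

\begin{lemma}\label{l0}
Let $h,\eta,\kappa>0$.
\begin{enumerate}
\item[\rm(i)] For $z\in B_{2t}(x)$ one has $w_t(x)\lesssim w(z)\lesssim w_t(x)+W\nu_{B_{4t}(x)}(z)$ and
$$
w(z)^h\lesssim w_t(x)^h+\sum_{\tau\leq t}(t/\tau)^\eta y_\tau(z)^h.
$$
\item[\rm(ii)] If $h\geq m-1$ and $\tau\leq t$, then $\av{y_\tau^h}_t(x)\lesssim\tau^mt^{-N}\int_{B_{2t}(x)}y_{2\tau}^{h-m+1}d\nu$. If $h\leq m-1$, then $\av{w^h}_t\lesssim w_t^h$.
\item[\rm(iii)] $\sum_{\tau\leq t}\tau^\kappa w_\tau^h\lesssim t^\kappa w_t^h+\sum_{\tau\leq t}\tau^\kappa y_\tau^h$.
\item[\rm(iv)] If $v=I_\alpha*P$ with $P\geq0$, then $v\approx\sum_tt^\alpha\av P_t$ and
$$
\av v_t(x)\approx\inf_{B_t(x)}v\approx\sum_{\tau\geq t}\tau^\alpha\av P_\tau(x).
$$
In particular, $v\in A_1$ unless $v\equiv0$ or $v\equiv\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (iv), split the sum at $\tau=t$ and use $B_\tau(z)\subset B_{4\tau}(x)$ and $B_\tau(x)\subset B_{4\tau}(z)$ for $\tau\geq t$. The first part of (ii) follows from Fubini's theorem. Together with (i) it gives the second part for $h=m-1$, and Jensen's inequality covers smaller $h$. Part (iii) is the discrete Hardy inequality.
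\end{proof}

\begin{proposition}\label{pS}{\rm(See \cite{HKM,KM1,KM2,TW} and \cite[Theorem 2.1]{PV1})}
Let $u\geq0$ be $m$-superharmonic and $\nu=-\Delta_mu$. Denote by $W^t$ the Wolff potential truncated at radius $t$.
\begin{enumerate}
\item[\rm(i)] If $B_{3t}(x)$ lies in the domain, then $W^t\nu(x)\lesssim u(x)\lesssim\inf_{B_t(x)}u+W^{2t}\nu(x)$. In $\R^N$ one has $W\nu\lesssim u\lesssim\inf u+W\nu$. If $u\in W_0^{1,m}(B)$ for a ball $B$, then $u\lesssim W\nu$.
\item[\rm(ii)] In $\R^N$, $\av{u^h}_t(x)\lesssim\inf_{B_t(x)}u^h$ for $0<h<\frac{N(m-1)}{N-m}$.
\item[\rm(iii)] Let $u_j\geq0$ be $m$-superharmonic in sets which exhaust $\R^N$, with $\inf_Bu_j$ bounded for some ball $B$. Then a subsequence converges a.e.\ to an $m$-superharmonic function $u$, and $\Delta_mu_j\to\Delta_mu$ weakly as measures.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pJ}{\rm(See \cite{HJ,JPW})}
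Let $0<s<N$, $h,k>0$ and $\rho\in A_1$. Then
$$
\int_{\R^N}\Big(\sum_t\big(t^{s-N}\nu(B_t(x))\big)^k\Big)^{h/k}\rho\,dx\approx\int_{\R^N}(M_s\nu)^h\rho\,dx,
$$
with constants which depend on $\rho$ only through its $A_1$ constant. For every cube $Q$,
\begin{equation}\label{dyad}
\sum_{S\in\cD(Q)}|S|\big(\ell_S^{s-N}\nu(S)\big)^h\approx\int_Q\sup_{S\in\cD(Q)}\big(\ell_S^{s-N}\nu(S)\chi_S\big)^hdx.
\end{equation}
\end{proposition}

For $h>m-1$, this proposition and Fubini's theorem give
\begin{equation}\label{wolff}
\begin{aligned}
\int w^h\rho\,dx&\approx\int(I_m*\nu)^{\frac h{m-1}}\rho\,dx\approx\int(M_m\nu)^{\frac h{m-1}}\rho\,dx\\
&\approx\sum_t\int y_t^h\rho\,dx\approx\int\sum_tt^m\av\rho_t\,y_t^{h-m+1}d\nu.
\end{aligned}
\end{equation}
If $\nu$ is carried by a ball $B$ of radius $R$, then \eqref{wolff} also holds with the $dx$ integrals taken over $2B$ and the sums over $t\leq4R$. To see this, replace $\rho$ by the $A_1$ weight $(M_0(\rho^{1+\eta}\chi_{2B}))^{1/(1+\eta)}$ with $\eta>0$ small. By the reverse H\"older inequality this weight is comparable to $\rho$ in $2B$. It decays like $|x|^{-N/(1+\eta)}$, so the omitted parts are dominated by the retained ones.

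We write $r'=r/(r-1)$, and $[\nu]_{s,r}$ for the least $C$ such that $\nu(K)\leq C\,\Ca_{s,r}(K)$ for all compact sets $K$.

\begin{proposition}\label{pC}{\rm(See \cite[Chapters 4, 5, 7]{AH} and \cite{KS,MV,PV1})}
Let $s>0$, $r>1$ and $sr<N$. Then $\Ca_{s,r}(\overline B_t)=ct^{N-sr}$ and $[\,|x|^{-sr}]_{s,r}<\infty$. Furthermore:
\begin{enumerate}
\item[\rm(i)] $[\nu]_{s,r}<\infty$ if and only if
\begin{equation}\label{carl}
\sum_{S\in\cD(Q)}|S|\big(\ell_S^{s-N}\nu(S)\big)^{r'}\lesssim\nu(Q)\quad\mbox{ for all cubes }Q.
\end{equation}
In this case, for all Borel sets $E$,
$$
\int(I_s*\nu_E)^{r'}dx\approx\int_E\sum_t\big(t^{sr-N}\nu_E(B_t(x))\big)^{r'-1}d\nu\lesssim\nu(E).
$$
\item[\rm(ii)] $[(I_s*\nu)^{r'}]_{s,r}\lesssim[\nu]_{s,r}^{r'}$.
\item[\rm(iii)] Let $f,g\geq0$. If $\int f\rho\leq C\int g\rho$ for all $\rho\in A_1$, where $C$ depends only on the $A_1$ constant, then $[f]_{s,r}\lesssim[g]_{s,r}$.
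\end{enumerate}
\end{proposition}

If $sr\geq N$, then \eqref{carl} forces $\nu=0$. Indeed, the term $S=Q$ gives $\nu(Q)\lesssim\ell_Q^{N-sr}$, so $\nu$ is finite. But the sum over the dyadic ancestors of a cube of positive measure diverges.

\begin{lemma}\label{lE}
Let $h>m-1$ and $\rho\in A_1$. Let $\omega\neq0$ have compact support, with $(W\omega)^h\rho\in L^1_{loc}(\R^N)$. Then some restriction $\nu\neq0$ of $\omega$ satisfies, for every bounded set $D$,
\begin{equation}\label{test}
\int_D(W\nu_E)^h\rho\,dx\leq C_D\,\nu(E)\quad\mbox{ for all Borel sets }E.
\end{equation}
For $t$ in a bounded range, \eqref{test} implies $t^m\av\rho_t\,y_t^{h-m+1}\lesssim1$. If $\rho=1$, it also implies
\begin{equation}\label{morrey}
\av{w^h}_t^{1/h}\lesssim t^{-m/(h-m+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be carried by a ball $B$ of radius $R$. By the local form of \eqref{wolff}, the function $\sum_{t\leq4R}t^m\av\rho_ty_t^{h-m+1}$, formed with $\omega$, is $\omega$-integrable. Restrict $\omega$ to a set of positive measure on which this function is bounded. Then \eqref{wolff} applied to $\nu_E$ gives \eqref{test} for $D=2B$. Outside $2B$ we have $(W\nu_E)^h\lesssim\nu(E)^{h/(m-1)}\lesssim\nu(E)$.

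The choice $E=B_t(x)$ gives the second claim. Finally, Lemma \ref{l0}(i) and \eqref{test} with $\rho=1$ yield $\av{w^h}_t\lesssim t^{-m}y_{4t}^{m-1}+w_t^h$, and \eqref{morrey} follows.
\end{proof}

\section{A priori estimates and non-existence results}

In this section $u$ is a positive solution of \eqref{ineq} in $\R^N$. We set $\nu=-\Delta_mu$, $P=u^p$ and, for a cube $S$,
$$
u_S=\inf_Su,\qquad y_S=\big(\ell_S^{m-N}\nu(S)\big)^{1/(m-1)}.
$$

\begin{lemma}\label{lA}
For every cube $Q$,
\begin{equation}\label{basic}
\sum_{S\in\cD(Q)}\ell_S^\alpha P(S)u_S^q\lesssim\nu(Q)\lesssim\ell_Q^{N-m}u_Q^{m-1}.
\end{equation}
In particular, $u_Q\lesssim\ell_Q^{-\gamma}$ and $\nu(Q)\lesssim\ell_Q^{N-d}$, so that $d\leq N$.
\end{lemma}

\begin{proof}
The second inequality in \eqref{basic} follows from $u\gtrsim W\nu$. Next, $\int_Su^q\gtrsim|S|u_S^q$; for $q<0$ this uses Jensen's inequality and Proposition \ref{pS}(ii). Since $\sum_S\ell_S^{\alpha-N}\chi_S(x)\chi_S(z)\lesssim|x-z|^{\alpha-N}$, integration of \eqref{ineq} over $Q$ gives the first inequality. For the last claim, keep only $S=Q$ and use $P(Q)\geq|Q|u_Q^p$.
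\end{proof}

\begin{proposition}\label{pN}
In each of the cases {\rm(A)--(E)}, the measure $\omega$ satisfies the corresponding condition of Theorem \ref{th1}.
\end{proposition}

\begin{proof}
\noindent{\bf Case (A).} Let $s,r$ be the indices of the capacity. Then $r'=\frac{p+q}{m-1}$, $sr'=mr'+\alpha$ and $sr=d$. Hence
$$
\ell_S^\alpha P(S)u_S^q\gtrsim\ell_S^{N+\alpha}y_S^{p+q}=|S|\big(\ell_S^{s-N}\nu(S)\big)^{r'},
$$
and \eqref{basic} gives \eqref{carl}. Since $\varepsilon\omega\leq\nu$, we obtain $[\omega]_{s,r}<\infty$.

\noindent{\bf Case (B).} Put $e_S=\ell_S^my_S^q$, so that $e_S\nu(S)=|S|y_S^p$. As $u\gtrsim y_{S'}$ in $S'$, estimate \eqref{dyad} gives $P(S)\gtrsim\sum_{S'\in\cD(S)}e_{S'}\nu(S')$. By \eqref{basic} and the Cauchy--Schwarz inequality,
$$
\nu(Q)\gtrsim\sum_{S\in\cD(Q)}e_S\sum_{S'\in\cD(S)}e_{S'}\nu(S')\geq\frac12\int_Q\Big(\sum_{S\in\cD(Q)}e_S\chi_S\Big)^2d\nu\geq\frac{\big(\sum_{S\in\cD(Q)}|S|y_S^p\big)^2}{2\nu(Q)}.
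$$
This is \eqref{carl} with $s=m$ and $r=p/q$.

\noindent{\bf Cases (C) and (D).} From \eqref{basic} we get $\ell_S^{m+\alpha-N}P(S)\lesssim u_S^{m-1-q}$. Since $(W\omega)^p\lesssim P$, this settles (D). In case (C) it gives $P(S)\lesssim\ell_S^{N-p\gamma}$, so $m+\alpha<p\gamma\leq N$. With $r=p/\sigma$, that is, $r'=\frac p{m-1-q}$, it also gives
$$
P(Q)\gtrsim\int_Q\sup_{S\in\cD(Q)}\big(\ell_S^{m+\alpha-N}P(S)\chi_S\big)^{r'}dx.
$$
By \eqref{dyad}, $P$ satisfies \eqref{carl} with $s=m+\alpha$. Thus $[P]_{m+\alpha,r}<\infty$.

\noindent{\bf Case (E).} Here $w$, $w_t$ and $y_t$ are formed with $\omega$. Let $v=I_\alpha*w^p$ and $\theta=\frac q{m-1}>1$. Then $\nu\gtrsim v(W\nu)^q+\omega$. Write $\omega_E=g\nu$ with $g$ bounded, and let $M_\nu$ be the centred maximal operator of $\nu$, which is bounded on $L^\theta(\nu)$. Since $W\omega_E\leq(M_\nu g)^{1/(m-1)}W\nu$, we have
\begin{equation}\label{E1}
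\int v(W\omega_E)^qdx\lesssim\int(M_\nu g)^\theta d\nu\lesssim\int g^\theta d\nu\lesssim\omega(E).
\end{equation}
Fix $x$, let $X_t$ be the analogue of $w_t(x)$ for $\nu$, and put $g_t=(t^m\av v_t(x))^{1/(m-1)}$. From $\nu(B_t(x))\gtrsim t^N\av v_tX_t^q$ we find $X_t-X_{2t}\gtrsim g_tX_t^\theta$. Therefore $\sum_{t\leq\tau}g_t\lesssim X_\tau^{1-\theta}\lesssim w_\tau^{1-\theta}$. Using Lemma \ref{l0}(i), \eqref{E1} and $w_t^\theta\leq\theta\sum_{\tau\geq t}y_\tau w_\tau^{\theta-1}$, we conclude that
$$
W(vw^q)\lesssim\sum_t(y_{4t}+g_tw_t^\theta)\lesssim w+\sum_\tau y_\tau w_\tau^{\theta-1}\sum_{t\leq\tau}g_t\lesssim w.\qedhere
$$
\end{proof}

\begin{proposition}\label{pM}
If \eqref{ineq} has a positive solution in $\R^N$, then $\mu<\Gamma(\gamma)$.
\end{proposition}

\begin{proof}
Let $\phi(\varrho)=\min_{|x|=\varrho}u=\min_{|x|\leq\varrho}u$. By comparison with radial $m$-harmonic functions, $\phi$ is a positive concave function of $\varrho^{-(N-m)/(m-1)}$. So $\phi$ is locally Lipschitz and $b:=-\varrho\phi'/\phi$ takes values in $[0,\frac{N-m}{m-1}]$. Since $I_\alpha*u^p\gtrsim|x|^\alpha\phi(|x|)^p$, on the set $\{u\leq2\phi(|x|)\}$ we have
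$$
-\Delta_mu\geq g(|x|),\qquad g(\varrho):=\mu\varrho^{-m}\phi^{m-1}+c\varrho^\alpha\phi^{p+q},
$$
for some $c>0$.

Let $\zeta$ be the radial solution of $-\Delta_m\zeta=g$ in $\{\varrho_1<|x|<\varrho_2\}$ which equals $\phi$ on the boundary. If the annulus is thin, then $\zeta\leq2\phi$. The functions $(\zeta-u-\delta)_+$, $\delta>0$, are admissible tests by \cite{KKT}, and they yield $u\geq\zeta$. Thus $\phi\geq\zeta$, with equality at $\varrho_1$ and $\varrho_2$. Comparing the one-sided derivatives at these points, we obtain $(\varrho^{N-1}|\phi'|^{m-1})'\geq\varrho^{N-1}g$ in the sense of measures. In the variable $\xi=\log\varrho$ this reads
\begin{equation}\label{ric}
(b^{m-1})'\geq\mu-\Gamma(b)+c\psi^\sigma,\qquad(\log\psi)'=\gamma-b,
\end{equation}
where $\psi=\varrho^\gamma\phi$ is bounded by Lemma \ref{lA}. Suppose that $\mu\geq\Gamma(\gamma)$.

\noindent{\bf Case 1:} $\gamma\geq\frac{N-m}m$. If $b(\xi_0)>\gamma$, then by \eqref{ric} $b^{m-1}$ grows at least linearly for $\xi>\xi_0$, which is impossible. So $b\leq\gamma$. Hence $\psi$ is nondecreasing and bounded, and $\int_0^\infty|\gamma-b|\,d\xi<\infty$. Since $\mu-\Gamma(b)\geq-C|\gamma-b|$, integration of \eqref{ric} over $(0,\infty)$ contradicts the boundedness of $b$.

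\noindent{\bf Case 2:} $\gamma<\frac{N-m}m$. If $b(\xi_0)<\gamma$, then $b^{m-1}$ decreases at least linearly as $\xi\to-\infty$, which is impossible. So $b\geq\gamma$, and we conclude as in Case 1 by integrating over $(-\infty,0)$.
\end{proof}

\section{Estimates for the nonlocal term}

For a measure $\nu$ we put $a_t=t^\gamma y_t$, so that $a_t(x)^{m-1}=t^{d-N}\nu(B_t(x))$. For $h\geq m-1$ and $\tau\leq t$, Lemma \ref{l0}(ii) becomes
\begin{equation}\label{fub}
t^{h\gamma}\av{y_\tau^h}_t(x)\lesssim\Big(\frac\tau t\Big)^{d-h\gamma}t^{d-N}\int_{B_{2t}(x)}a_{2\tau}^{h-m+1}d\nu.
\end{equation}

\begin{lemma}\label{lW}
Assume $p_0\gamma>\alpha$. If $\nu$ is carried by a ball $B$ of radius $R$, then
$$
\cE_B(\nu)\lesssim J:=\int\sum_{t\leq4R}a_t^\sigma\,d\nu\lesssim\cE_{2B}(\nu).
$$
\end{lemma}

\begin{proof}
The last term in the sum defining $J$ is comparable to $J_0=R^{N+\alpha}(R^{m-N}\nu(B))^{\frac{p+q}{m-1}}$. Every term with $t\approx R$ is $\lesssim J_0$, and $J_0\lesssim\cE_{2B}(\nu)$. By Fubini's theorem,
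\begin{equation}\label{W1}
\int a_{t/2}^\sigma\,d\nu\lesssim t^\alpha\int y_t^{p+q}dx\lesssim\int a_{2t}^\sigma\,d\nu.
\end{equation}
As $w\gtrsim y_t(x)$ in $B_t(x)$, we have $\cE_{2B}(\nu)\gtrsim\sum_{t\leq R/2}t^\alpha\int y_t^{p+q}dx$. This proves $J\lesssim\cE_{2B}(\nu)$.

For the other bound, let $h=\max\{p_1,m-1\}$ and $\theta=(p+q)/h>1$. Our assumption gives $h\gamma<d$. By Jensen's inequality and Lemma \ref{l0}(i), for any $\eta>0$,
$$
\cE_B(\nu)\lesssim\sum_{t\leq4R}t^\alpha\int_{5B}\av{w^p}_t\av{w^q}_t\,dx\lesssim\sum_{t\leq4R}t^\alpha\int_{5B}\Big(w_t^{p+q}+\sum_{\tau\leq t}\Big(\frac t\tau\Big)^\eta\av{y_\tau^h}_t^\theta\Big)dx.
$$
The terms containing $w_t$ add up to at most $CJ$, by Lemma \ref{l0}(iii) and \eqref{W1}. Next, \eqref{fub} and H\"older's inequality give
$$
t^\alpha\av{y_\tau^h}_t^\theta(x)\lesssim\Big(\frac\tau t\Big)^{(d-h\gamma)\theta}t^{-N}\int_{B_{2t}(x)}a_{4t}^{(m-1)(\theta-1)}a_{2\tau}^{(h-m+1)\theta}\,d\nu.
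$$
The two exponents in the integrand add up to $\sigma$. Hence
$$
t^\alpha\int\av{y_\tau^h}_t^\theta\,dx\lesssim\Big(\frac\tau t\Big)^{(d-h\gamma)\theta}\int(a_{4t}^\sigma+a_{2\tau}^\sigma)\,d\nu.
$$
We take $\eta<(d-h\gamma)\theta$ and sum over $\tau\leq t\leq4R$.
\end{proof}

The next two lemmas are used in two settings. In the {\it global setting}, $\Omega=\R^N$ and all radii are allowed. In the {\it local setting}, $\Omega$ is bounded, $\nu$ has compact support in $\Omega$, and radii are restricted to $t\leq T$. Here $T\geq2\,{\rm diam}\,\Omega$ is arbitrary and constants may depend on it. For measures carried by $\Omega$, the larger radii contribute only a geometric tail to the potentials at points of $\Omega$, so they can be omitted.

\begin{lemma}\label{lB}
Let $\alpha=m$ and $q=p-m+1$. Assume \eqref{test} with $h=p$ and $\rho=1$, where $D=\R^N$ in the global setting. Then $\cE_B(\nu_B)\lesssim\nu(B)$ for all balls $B$.
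\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$, and form $w$ and $y_t$ with $\nu_B$. As in Lemma \ref{lE}, we have $t^my_t^p\lesssim y_t^{m-1}$ and $t^m\av{w^p}_t\lesssim y_{4t}^{m-1}+t^mw_t^p$. By Lemma \ref{l0}(iii)--(iv),
$$
I_m*(\chi_Bw^p)\lesssim\sum_{t\leq4R}t^m\av{w^p}_t\lesssim\sum_ty_t^{m-1}\approx I_m*\nu_B\quad\mbox{ in }B.
$$
H\"older's inequality and \eqref{wolff} now give $\cE_B(\nu_B)\lesssim\int_Bw^q(I_m*\nu_B)\lesssim\int_{2B}w^p\lesssim\nu(B)$.
\end{proof}

\begin{lemma}\label{lT}
Let $q\geq0$ and $p\gamma>\alpha$. Assume that for all balls $B=B_t(x)$:
\begin{enumerate}
\item[\rm(a)] $\cE_B(\nu_B)\lesssim\nu(B)$;
\item[\rm(b)] if $p\gamma\geq d$, then also $\int_B(W\nu_B)^p\lesssim t^{d-p\gamma}\nu(B)$.
\end{enumerate}
Then $f=\cN_\Omega(w)$ satisfies $f(B_t(x))\lesssim t^{N-d}$ and $Wf(x)\lesssim w(x)$ for $x\in\Omega$.
\end{lemma}

\begin{proof}
Since $\cE_B(\nu_B)\gtrsim t^{N+\alpha}y_t(x)^{p+q}$, assumption (a) gives $a_t\lesssim1$ everywhere. Fix $x\in\Omega$ and put
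$$
\Lambda_t=\sup_{\tau\geq t}(t/\tau)^{d-m/2}a_\tau(x)^{m-1}\lesssim1.
$$
As $a_\tau\lesssim a_\tau^{(m-1)\gamma/d}$, we have $t^\gamma w_t=\sum_{\tau\geq t}(t/\tau)^\gamma a_\tau\lesssim\Lambda_t^{\gamma/d}$. Together with Lemma \ref{l0}(i) and \eqref{fub}, this yields
\begin{equation}\label{T1}
t^{h\gamma}\av{w^h}_t(x)\lesssim\Lambda_t^{h\gamma/d}\quad\mbox{ for }0\leq h<d/\gamma.
\end{equation}
(One first takes $h\geq m-1$ and then uses Jensen's inequality.)

Let $\delta=p\gamma-\alpha=d-q\gamma\in(0,d]$. Then $t^{p\gamma}\av{w^p}_t\lesssim\Lambda_t^{\delta/d}$. This follows from \eqref{T1} if $p\gamma<d$, and from (b) and Lemma \ref{l0}(i) otherwise. Since $\Lambda_\tau\leq(\tau/t)^{d-m/2}\Lambda_t$ for $\tau\geq t$, we get
$$
v_t:=\sum_{\tau\geq t}\tau^\alpha\av{w^p}_\tau\lesssim\sum_{\tau\geq t}\tau^{-\delta}\Lambda_\tau^{\delta/d}\lesssim t^{-\delta}\Lambda_t^{\delta/d}.
$$
We now split the convolution into its parts over $B_{2t}(x)$ and over the complement, and apply Lemma \ref{l0}(i) to both factors. By (a) and \eqref{T1} with $h=q$,
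$$
f(B_t(x))\lesssim\cE_{B_{4t}(x)}(\nu_{B_{4t}(x)})+t^Nv_t\av{w^q}_t\lesssim t^{N-d}\Lambda_t.
$$
This proves the first claim. It can also be written as $t^m\av f_t\lesssim\sup_{\tau\geq t}(t/\tau)^{m/2}y_\tau^{m-1}$. Taking the power $1/(m-1)$ and summing over $t$ proves the second claim.
\end{proof}

In cases (C) and (D) we use a norm estimate instead of a pointwise one. For $U\geq0$, let $\|U\|^p$ be the least constant in the condition of Theorem \ref{th1}, with $U$ in place of $W\omega$. This is a quasi-norm, and $\av{U^p}_t\lesssim\|U\|^pt^{-p\gamma}$. If it is finite for some $U\neq0$, then $p\gamma<N$ in case (C) and $p\gamma=m+\alpha\leq N$ in case (D). For $q<0$ we set
$$
z_t[U]=\big(t^m\av{I_\alpha*U^p}_t\big)^{\frac1{m-1-q}}.
$$

\begin{lemma}\label{lX}
Assume $q\gamma<\alpha$ and $q\leq m-1$.
\begin{enumerate}
\item[\rm(i)] If $q\geq0$, then $\|W\cN_{\R^N}(w)\|\lesssim\|w\|^{\frac{p+q}{m-1}}$ for every Wolff potential $w=W\nu$.
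\item[\rm(ii)] If $q<0$, then $\|\sum_tz_t[U]\|\lesssim\|U\|^{\frac p{m-1-q}}$ for every $U\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q<m-1$ we put $r=p/\sigma$, so that $r'=\frac p{m-1-q}$.

(i) By homogeneity we may take $\|w\|=1$. Let
$$
P=w^p,\quad f=(I_\alpha*P)w^q,\quad b_t=t^{m+\alpha}\av P_t,\quad h=\frac p{m-1},\quad\theta=\frac q{m-1}\in[0,1].
$$
Here $h>1$, because $p\gamma>d$. By Lemma \ref{l0}(iv), Fubini's theorem and $\av{w^q}_\tau\lesssim w_\tau^q$,
$$
\av f_t\lesssim\av{I_\alpha*P}_t\,w_t^q+\sum_{\tau\leq t}\tau^\alpha\av{w_\tau^qP}_{2t}.
$$
Applying Lemma \ref{l0}(iii) to the last sum, we obtain
\begin{equation}\label{X1}
M_mf\lesssim(M_{m+\alpha}P)\,w^q+\sum_{k\geq0}2^{-k\alpha}\Big(\sum_tE_{t,k}^h\Big)^{1/h},\qquad E_{t,k}=t^{m+\alpha}\av{y_{2^{-k}t}^qP}_{2t}.
\end{equation}

Let $\rho\in A_1$, $d\lambda_t=t^{m+\alpha}\av\rho_tP\,dx$ and $\tau=2^{-k}t$. The $A_1$ property gives $\lambda_t\approx\lambda_{4t}$ and $\lambda_t\lesssim2^{k(m+\alpha)}\lambda_\tau$. By H\"older's inequality and Fubini's theorem,
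\begin{equation}\label{X2}
\int E_{t,k}^h\,\rho\,dx\lesssim\int b_{4t}^{h-1}y_\tau^{\theta p}\,d\lambda_t.
\end{equation}
Also, since $\av\rho_t\lesssim\av\rho_{t/2}$ and $B_{t/2}(x)\subset B_t(z)$ for $z\in B_{t/2}(x)$,
$$
\int\frac{y_t^p}{b_t}\,d\lambda_t\lesssim\int\rho(x)y_{2t}(x)^p\int_{B_{t/2}(x)}\frac{P(z)\,dz}{P(B_t(z))}\,dx\leq\int y_{2t}^p\,\rho\,dx.
$$
Thus \eqref{wolff} yields
\begin{equation}\label{X3}
\sum_t\int\frac{y_t^p}{b_t}\,d\lambda_t\lesssim Y:=\int w^p\rho\,dx.
\end{equation}

\noindent{\bf Case 1:} $q<m-1$. By Fubini's theorem,
\begin{equation}\label{X4}
\sum_t\int b_t^{r'-1}d\lambda_t\lesssim\sum_t\int b_{2t}^{r'}\,\rho\,dx\lesssim Z:=\int(I_{m+\alpha}*P)^{r'}\rho\,dx.
\end{equation}
We factor the integrand in \eqref{X2} as
$$
b_{4t}^{h-1}y_\tau^{\theta p}=\Big(\frac{y_\tau^p}{b_\tau}\Big)^\theta\big(b_\tau^{r'-1}\big)^{\frac\theta{r'-1}}\big(b_{4t}^{r'-1}\big)^{\frac{h-1}{r'-1}}.
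$$
The three outer exponents add up to $1$, since $h=(1-\theta)r'$. We apply H\"older's inequality and pass from $\lambda_t$ to $\lambda_\tau$ in the first two factors. Their exponents add up to $\theta r$, and $(m+\alpha)\theta r=hq\gamma$. So \eqref{X2}--\eqref{X4} give
$$
\sum_t\int E_{t,k}^h\,\rho\,dx\lesssim2^{khq\gamma}\,Y^\theta Z^{1-\theta}.
$$
Because $q\gamma<\alpha$, the series in \eqref{X1} converges in $L^h(\rho)$. The first term in \eqref{X1} is handled by H\"older's inequality. In view of \eqref{wolff},
$$
\int(Wf)^p\rho\,dx\lesssim Y^\theta Z^{1-\theta}\leq\int\big(P+(I_{m+\alpha}*P)^{r'}\big)\rho\,dx.
$$
Proposition \ref{pC}(ii)--(iii) now gives $\|Wf\|\lesssim1$.

\noindent{\bf Case 2:} $q=m-1$. Then $b_t\lesssim1$ and $m+\alpha=hq\gamma$. So \eqref{X2} and \eqref{X3} give $\sum_t\int E_{t,k}^h\rho\lesssim2^{khq\gamma}Y$, and hence $\int(Wf)^p\rho\lesssim\int w^p\rho$. We choose $\rho=(1+|x-x_0|/t)^{-\kappa}$ with $N-m-\alpha<\kappa<N$. The right-hand side is then at most $Ct^{N-m-\alpha}$, so $\|Wf\|\lesssim1$.

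(ii) Let $P=U^p$ and $b_t=t^{m+\alpha}\av P_t$. By Lemma \ref{l0}(iv), $\sum_tz_t[U]\lesssim\sum_tb_t^{1/(m-1-q)}$. Proposition \ref{pJ} gives $\int(\sum_tz_t[U])^p\rho\lesssim\int(I_{m+\alpha}*P)^{r'}\rho$ for $\rho\in A_1$. We conclude again by Proposition \ref{pC}(ii)--(iii).
\end{proof}

\section{Existence results for the Hardy operator}

Throughout this section we fix $\beta>2\eta>0$ such that $\mu<\Gamma$ on $[\beta-2\eta,\beta+2\eta]$. In particular, $\beta+2\eta<\frac{N-m}{m-1}$. Let $\Phi(t)=\max\{t^{-\beta-\eta},t^{-\beta+\eta}\}$, and note that $\Phi(t\tau)\leq\Phi(t)\Phi(\tau)$. For a family $y=(y_t)$ of nonnegative functions we define
$$
Hy(x)=\mu\sup_t\frac{y_t(0)}{\Phi(t/|x|)},\qquad\cG y=\sum_ty_t+Hy.
$$
We write $H\nu$ and $\cG\nu$ when the family comes from a measure $\nu$.

\begin{lemma}\label{lH}
Let $u$ be $m$-superharmonic in $\R^N$, with $\inf u=0$ and $-\Delta_mu\leq g+\nu$. Assume that $g$ is bounded, has compact support and satisfies $0\leq g\leq\mu|x|^{-m}u^{m-1}$. Then $u\leq C\,\cG\nu$ in $\R^N\setminus\{0\}$, where $C$ is independent of $u$, $g$ and $\nu$.
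\end{lemma}

\begin{proof}
By Proposition \ref{pS}(i) we may assume $\mu>0$. We may also assume $H\nu\not\equiv\infty$. Let $\phi(t)=\inf_{B_t}u$. We claim that, for all $R>0$,
\begin{equation}\label{H1}
A:=\sup_t\frac{\phi(t)}{\Phi(t/R)}\leq C\sup_t\frac{y_t(0)}{\Phi(t/R)}.
\end{equation}
Note that $A<\infty$, by $u\lesssim W(g+\nu)$ and Lemma \ref{l0}(ii).

Suppose that \eqref{H1} fails with $C=j$ for $u_j,g_j,\nu_j,R_j$. Choose $t_j$ with $\phi_j(t_j)\geq\frac12A_j\Phi(t_j/R_j)$, and set $\tilde u_j(x)=u_j(t_jx)/\phi_j(t_j)$. Then $\inf_{B_1}\tilde u_j=1$ and $\inf_{B_t}\tilde u_j\leq2\Phi(t)$. The rescaled measures $\nu_j$ satisfy $y_t(0)\leq2\Phi(t)/j$. By Proposition \ref{pS}(ii)--(iii), a subsequence of $\tilde u_j$ converges a.e.\ and in $L^{m-1}_{loc}$ to an $m$-superharmonic function $\tilde u$ such that
$$
\tilde u\geq1\mbox{ in }B_1,\qquad\av{\tilde u^h}_t(0)\lesssim\Phi(t)^h,\qquad0\leq-\Delta_m\tilde u\leq\mu|x|^{-m}\tilde u^{m-1}\mbox{ in }\R^N\setminus\{0\},
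$$
for some $h>m-1$. By the local upper bound in Proposition \ref{pS}(i), Proposition \ref{pJ} and the Hardy--Littlewood--Sobolev inequality, $\tilde u^{m-1}\in L^k$ in an annulus implies $\tilde u^{m-1}\in L^{Nk/(N-mk)}$ in a smaller one if $1<k<N/m$, and $\tilde u\in L^\infty$ there if $k>N/m$. After finitely many steps and by scaling, $\tilde u\lesssim\Phi(|x|)$. In particular, $\tilde u$ is continuous and in $W^{1,m}_{loc}$ away from the origin.

Let $V=\exp(\varphi(\log|x|))$, where $-\varphi'$ decreases from $\beta+2\eta$ to $\beta-2\eta$. If $\varphi''$ is small enough, then
$$
-\Delta_mV=\big(\Gamma(-\varphi')-(m-1)|\varphi'|^{m-2}\varphi''\big)\frac{V^{m-1}}{|x|^m}\geq\mu'\,\frac{V^{m-1}}{|x|^m}
$$
for some $\mu'>\mu$. The quotient $\tilde u/V$ tends to zero at the origin and at infinity, so it has a maximum $M>0$. Take $M'<M$ with $\mu M^{m-1}\leq\mu'M'^{\,m-1}$. The set $\{\tilde u>M'V\}$ is nonempty and relatively compact in $\R^N\setminus\{0\}$, and $-\Delta_m\tilde u\leq-\Delta_m(M'V)$ there. This contradicts the comparison principle and proves \eqref{H1}.

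Now let $x\neq0$ with $W\nu(x)<\infty$, so that $u(x)<\infty$. Let $t=\kappa|x|$ with $\kappa<1/4$. Proposition \ref{pS}(ii) gives $W^{2t}g(x)\lesssim\kappa^{\frac m{m-1}}u(x)$ and $\inf_{B_t(x)}u\leq C_\kappa\phi(|x|)$. By Proposition \ref{pS}(i) and \eqref{H1} with $R=|x|$,
$$
u(x)\leq C_\kappa H\nu(x)+CW\nu(x)+C\kappa^{\frac m{m-1}}u(x).
$$
It remains to choose $\kappa$ small.
\end{proof}

For a function $U\geq0$ we define
$$
\mathcal TU=\begin{cases}\cG(z[U])&\mbox{ if }\Omega=\R^N\mbox{ and }q<0,\\ \cG(\cN_\Omega(U))&\mbox{ otherwise.}\end{cases}
$$

\begin{proposition}\label{pE}
Assume that either $\Omega=\R^N$ and $d<N$, or $\Omega$ is bounded and $0\notin\overline\Omega$. Let $\omega\neq0$, and suppose that some function $U$ satisfies
\begin{equation}\label{major}
\cG\omega+\mathcal TU\lesssim U<\infty\quad\mbox{ a.e.\ in }\Omega.
\end{equation}
Then \eqref{eq} has a positive solution for all small $\varepsilon>0$.
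\end{proposition}

\begin{proof}
Write $\varepsilon=\lambda^{m-1}$, and let $c_0$ be the constant in the lower bound $u\geq c_0W(-\Delta_mu)$. With $L$ to be chosen, put $\bar u=\min\{u,L\lambda U\}$. Let $\hat u=\bar u$ if $q\geq0$, and $\hat u=\max\{u,c_0\lambda W\omega\}$ if $q<0$. The map
$$
F(u)=\chi_\Omega\big(I_\alpha*(\chi_\Omega\bar u^p)\big)\hat u^q
$$
preserves a.e.\ convergence. On each bounded set, $F(u)$ is dominated by a fixed multiple of $\cN_\Omega(U)$, which is locally integrable by \eqref{major}.

\noindent{\bf Step 1:} For each $n$ there is an $m$-superharmonic function $u_n$ with $\inf u_n=0$ and
\begin{equation}\label{appr}
-\Delta_mu_n=\chi_{B_n}\min\big\{n,\ \mu|x|^{-m}u_n^{m-1}+F(u_n)\big\}+\varepsilon\omega\quad\mbox{ in }\R^N.
\end{equation}
Indeed, replace $\omega$ by a mollification of $\omega_{B_j}$ at scale $1/j$. The right-hand side is then bounded, so Schauder's theorem gives a solution $u_{n,j}\in W_0^{1,m}(B_{2j})$. By Proposition \ref{pS}(i) and Lemma \ref{l0}(ii), $\av{u_{n,j}^{m-1}}_t(0)\lesssim w_t(0)^{m-1}$ for $t\geq1$, where $w_t$ is formed with $n\chi_{B_n}+\varepsilon\omega$. This bound is independent of $j$ and tends to zero as $t\to\infty$. Proposition \ref{pS}(iii) allows us to let $j\to\infty$.

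\noindent{\bf Step 2:} $c_0\lambda W\omega\leq u_n\leq L\lambda U$ a.e.\ in $\Omega$. The lower bound is clear. Let $f_n=\chi_{B_n}\min\{n,F(u_n)\}$. We claim that
\begin{equation}\label{P1}
\cG f_n\leq C_L\lambda^\kappa\,\mathcal TU\quad\mbox{ for some }\kappa>1.
\end{equation}
If $q\geq0$, or if $\Omega$ is bounded, then $f_n\leq C_L\lambda^{p+q}\cN_\Omega(U)$ and we take $\kappa=\frac{p+q}{m-1}$. In the remaining case $q<0$ and $\hat u_n=u_n$. Form $y_t$ with $f_n$. Since $f_n\leq-\Delta_mu_n$, we have $u_n\gtrsim y_t(x)$ in $B_t(x)$. Therefore, if $y_t(x)>0$,
$$
y_t(x)^{m-1}\lesssim(L\lambda)^p\,t^m\av{I_\alpha*U^p}_t(x)\,y_t(x)^q.
$$
Thus $y_t\leq C_L\lambda^\kappa z_t[U]$ with $\kappa=\frac p{m-1-q}>1$, and \eqref{P1} follows.

By Lemma \ref{lH}, \eqref{P1} and \eqref{major},
$$
u_n\leq C\,\cG(f_n+\varepsilon\omega)\leq(C_1\lambda+C_L\lambda^\kappa)U\quad\mbox{ a.e.\ in }\Omega.
$$
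We take $L=2C_1$ and then $\lambda$ small.

\noindent{\bf Step 3:} By Proposition \ref{pS}(ii)--(iii), a subsequence of $u_n$ converges a.e.\ and in $L^{m-1}_{loc}$ to an $m$-superharmonic function $u$. This function obeys the bounds of Step 2, so $F(u)=(I_\alpha*u^p)u^q$ in $\Omega$. Passing to the limit in \eqref{appr} gives \eqref{eq} in $\Omega\setminus\{0\}$. If $\Omega=\R^N$, the two sides of \eqref{eq} could still differ by a Dirac mass at the origin. However, $u$ solves \eqref{ineq} and $d<N$, so by Lemma \ref{lA} neither side has an atom.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th1}}

Clearly (ii) implies (i). By Propositions \ref{pN} and \ref{pM}, (i) implies (iii). Assume now (iii). Then $d<N$, and we may take $\beta=\gamma$ in Section 5. By Proposition \ref{pE}, it suffices to find $U$ which satisfies \eqref{major}.

\noindent{\bf Cases (A) and (B).} In both cases the indices of the capacity satisfy $sr=d$. Hence $\nu=\omega+|x|^{-d}dx$ has $[\nu]_{s,r}<\infty$. Let $U=W\nu\gtrsim|x|^{-\gamma}$.

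In case (A) we have $p\gamma<d$ and $a_t^\sigma=(t^{d-N}\nu(B_t(x)))^{r'-1}$. So Lemma \ref{lW} and Proposition \ref{pC}(i) give the assumptions of Lemma \ref{lT}. In case (B) we have $p\gamma=d$. Here \eqref{wolff} and Proposition \ref{pC}(i) give $\int(W\nu_E)^p\lesssim\nu(E)$, which is assumption (b), and Lemma \ref{lB} gives assumption (a).

Thus $f=\cN_{\R^N}(U)$ satisfies $Wf\lesssim U$, and $(f+\omega)(B_t)\lesssim t^{N-d}$. The latter bound implies $Hf+H\omega\lesssim|x|^{-\gamma}\lesssim U$. This proves \eqref{major}.

\noindent{\bf Cases (C) and (D).} Let $y$ be the family of a measure, or a family $z[U]$, and let $Y=\sum_ty_t$. We first show that
\begin{equation}\label{HY}
\|Hy\|\lesssim\|Y\|.
\end{equation}
Since $y_t(0)\lesssim Y$ in $B_t$, we have $t^Ny_t(0)^p\lesssim\int_{B_t\setminus B_{t/2}}Y^p$. If $p\gamma<N$, this gives $Hy\lesssim\|Y\|\,|x|^{-\gamma}$, and $|x|^{-\gamma}$ has finite quasi-norm. If $p\gamma=N$, we are in case (D) and $\|\cdot\|$ is the $L^p$ quasi-norm. Then $\|Hy\|^p\lesssim\sum_tt^Ny_t(0)^p\lesssim\|Y\|^p$. So \eqref{HY} holds.

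Next, $H\nu$ is radial, $|x|^{\gamma+\eta}H\nu$ is nondecreasing in $|x|$, and $|x|^{\gamma-\eta}H\nu$ is nonincreasing. As $0<\gamma\pm\eta<\frac{N-m}{m-1}$, summing separately over $t\leq|x|/2$ and $t>|x|/2$ gives $W(|x|^{-m}(H\nu)^{m-1})\approx H\nu$. Hence $\cG\nu$ is comparable to a Wolff potential, with constants independent of $\nu$.

For $\delta>0$, define the increasing sequence $U_0=0$, $U_{k+1}=\delta\,\cG\omega+\mathcal TU_k$. If $q\geq0$, each $U_k$ is comparable to a Wolff potential, uniformly in $k$. By Lemma \ref{lX} and \eqref{HY}, for either sign of $q$,
$$
\|U_{k+1}\|\leq C\delta\|W\omega\|+C\|U_k\|^\kappa\quad\mbox{ with }\kappa>1.
$$
So $\|U_k\|$ stays bounded if $\delta$ is small. By monotone convergence, $U=\lim U_k$ is finite a.e.\ and $U=\delta\,\cG\omega+\mathcal TU$.

\noindent{\bf Case (E).} Here $H=0$, and we take $U=W\omega$. \qed

\subsection{Proof of Theorem \ref{th2}}

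We work in the local setting. Note that $\cE_\Omega(\omega)$ is symmetric in $p$ and $q_+$, and that its finiteness implies $W\omega\in L^{p_1}(\Omega)$. If $\omega$ is supported in $K$, then $W\omega$ is bounded away from $K$. So the finiteness of $\cE_\Omega(\omega)$ does not depend on the bounded neighbourhood $\Omega$ of $K$.

\medskip
\noindent{\bf Step 1:} {\it If $K$ supports no measure $\omega\neq0$ with $\cE_\Omega(\omega)<\infty$, then $K$ is removable.}

The set $K$ supports no nonzero measure with bounded Wolff potential, so it has zero $m$-capacity \cite{AH}. Let $u$ solve \eqref{hom} in $\Omega\setminus K$. By \cite[Theorem 7.35]{HKM}, $u$ extends to a positive $m$-superharmonic function in $\Omega$. Since $-\Delta_mu$ is a Radon measure in $\Omega$, we have $(I_\alpha*u^p)u^q\in L^1_{loc}(\Omega)$, and in particular $u\in L^p(\Omega)$. Let $\omega$ be the restriction of $-\Delta_mu$ to $K$. By Proposition \ref{pS}(i), $u\gtrsim W\omega$ near $K$. Hence $\cE_\Omega(\omega)<\infty$, so $\omega=0$ and $u$ solves \eqref{hom} in $\Omega$.

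\medskip
\noindent{\bf Step 2:} {\it If $K$ supports a measure $\omega\neq0$ with $\cE_\Omega(\omega)<\infty$, then $K$ is not removable.}

It suffices to find a restriction $\nu\neq0$ of $\omega$ such that $w=W\nu$ satisfies
\begin{equation}\label{goal}
W\cN_\Omega(w)\lesssim w\quad\mbox{ in }\Omega.
\end{equation}
Indeed, take $\beta=\frac{N-m}m$ in Section 5. The functions $H\nu$ and $H\cN_\Omega(w)$ are then bounded in $\Omega$, so $U=w$ satisfies \eqref{major} with $\nu$ in place of $\omega$. Proposition \ref{pE} gives a solution of \eqref{eq} with datum $\varepsilon\nu$. It solves \eqref{hom} in $\Omega\setminus K$ but not in $\Omega$. Since $|K|=0$, its restriction to $\Omega\setminus K$ has no other $m$-superharmonic extension.

Only $q_+$ enters $\cE_\Omega$ and \eqref{goal}. We may therefore assume $q\geq0$, with $\gamma$ and $d$ recomputed accordingly.

\noindent{\bf Case 1:} $p_0\gamma>\alpha$. By Lemma \ref{lW}, the function $\sum_{t\leq1}a_t^\sigma$ formed with $\omega$ is $\omega$-integrable. Let $\nu$ be the restriction of $\omega$ to a set of positive measure on which it is bounded. Lemma \ref{lW} gives $\cE_B(\nu_B)\lesssim\nu(B)$, and Lemma \ref{lT} yields \eqref{goal}.

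\noindent{\bf Case 2:} $q\gamma\leq\alpha<p\gamma$. Then $p\gamma\geq d$, so $p>m-1$. We apply Lemma \ref{lE} with $h=p$ and $\rho=I_\alpha*(\chi_\Omega(W\omega)^q)$. On bounded sets $\rho\gtrsim1$ and $I_\alpha*(\chi_B(W\nu_B)^q)\lesssim\rho$. Hence
$$
\cE_B(\nu_B)+\int_B(W\nu_B)^p\lesssim\int_B(W\nu_B)^p\rho\lesssim\nu(B).
$$
As $t^{d-p\gamma}\gtrsim1$ for $t\leq T$, Lemma \ref{lT} applies again.

\noindent{\bf Case 3:} $p\gamma\leq\alpha$. Then $p_1\gamma\geq q\gamma\geq d$, so $q>m-1$ and $\frac m{p_1-m+1}\leq\gamma$. By Lemma \ref{lE} with $h=p_1$, $\rho=1$, and by Jensen's inequality, some restriction $\omega_1\neq0$ satisfies $\av{(W\omega_1)^p}_t\lesssim t^{-p\gamma}\lesssim t^{-\alpha}$. Let $v=I_\alpha*(\chi_\Omega(W\omega_1)^p)$. By Lemma \ref{l0}(iv), for $t\leq\tau\leq T$,
$$
\av v_t\lesssim\av v_\tau+\log(2\tau/t)\lesssim(\tau/t)^{m/2}\av v_\tau\quad\mbox{ in }\Omega.
$$
We now apply Lemma \ref{lE} to $\omega_1$ with $h=q$ and $\rho=v$. The resulting measure $\nu$ satisfies \eqref{test} and $\tau^m\av v_\tau y_\tau^q\lesssim y_\tau^{m-1}$. Since $w_t^q\lesssim\sup_{\tau\geq t}(\tau/t)^{m/4}y_\tau^q$, Lemma \ref{l0}(i) gives
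$$
t^m\av{vw^q}_t\lesssim y_{4t}^{m-1}+t^m\av v_tw_t^q\lesssim\sup_{\tau\geq t}(t/\tau)^{m/4}y_\tau^{m-1}.
$$
As $\cN_\Omega(w)\leq\chi_\Omega vw^q$, we obtain \eqref{goal} by taking the power $1/(m-1)$ and summing over $t$.

\medskip
\noindent{\bf Step 3:} {\it Proof of {\rm(i)} and {\rm(ii)}.}

By Wolff's inequality \cite[Section 4.5]{AH}, $C_{s,r}(K)>0$ if and only if $K$ supports a measure $\omega\neq0$ with
$$
\int\sum_{t\leq1}\big(t^{sr-N}\omega(B_t(x))\big)^{r'-1}d\omega<\infty.
$$
So (i) follows from Lemma \ref{lW}.

In (ii) we have $p_1\gamma\geq d$, so $p_1>m-1$. By \eqref{wolff}, the capacity in (ii) is positive if and only if $K$ supports some $\omega\neq0$ with $W\omega\in L^{p_1}(\Omega)$. Every measure of finite energy has this property. Conversely, given such a measure $\omega$, take $\nu$ from Lemma \ref{lE} with $h=p_1$ and $\rho=1$. We check that $\cE_\Omega(\nu)<\infty$. If $p_0\leq0$ this is immediate. If $0<p_0\gamma<\alpha$, then \eqref{morrey} gives
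$$
I_\alpha*(\chi_\Omega w^{p_0})\lesssim\sum_{t\leq T}t^{\alpha-p_0\gamma}\lesssim1\quad\mbox{ in }\Omega,
$$
which suffices. If $p_0\gamma=\alpha=m$, then $p_0=p_1-m+1$, and we use Lemma \ref{lB} with $(p_1,p_0)$ in place of $(p,q)$.

\medskip
\noindent{\bf Step 4:} {\it Proof of {\rm(iii)}.}

Here $p_1\gamma=d$ and $2p_0<\sigma$. For $\lambda>0$ and $k\geq k_0$, with $k_0$ large, define $\epsilon_k$ and $l_k$ by
$$
\epsilon_k=k^{-2/\sigma}(\log k)^{-\lambda},\qquad2^{-Nk}l_k^{d-N}=\epsilon_k^{m-1}.
$$
Then $l_{k+1}/l_k\to2^{-N/(N-d)}<1/2$. Start with a cube of side $l_{k_0}$ in $\Omega$, and keep in each cube of side $l_k$ the $2^N$ corner cubes of side $l_{k+1}$. Let $K_\lambda$ be the resulting Cantor set. For a probability measure $\omega$ on $K_\lambda$, put $w=W\omega$ and $\rho=I_\alpha*(\chi_\Omega w^{p_0})$. By \eqref{wolff}, $\cE_\Omega(\omega)$ is finite if and only if
$$
J(\omega)=\int\sum_{t\leq1}\av\rho_t\,a_t^{p_1-m+1}d\omega<\infty.
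$$

Let $\omega$ be the uniform measure. Then $a_t\lesssim\epsilon_k$ for $t\leq l_k$. Lemma \ref{l0}(i) and \eqref{fub} with $h=\max\{p_0,m-1\}$ give $t^\alpha\av{w^{p_0}}_t\lesssim\epsilon_k^{p_0}$ for $t\approx l_k$. Hence
$$
J(\omega)\lesssim\Sigma:=\sum_k\epsilon_k^{p_1-m+1}\sum_{j\leq k}\epsilon_j^{p_0}.
$$

For an arbitrary $\omega$, set $a_S=(\ell_S^{d-N}\omega(S))^{1/(m-1)}$. Then
$$
J(\omega)\gtrsim\sum_{j\leq k}\ \sum_Sa_S^{p_0}\sum_{S'\subset S}\omega(S')\,a_{S'}^{p_1-m+1},
$$
where $S$ and $S'$ run over the cubes of the construction with sides $l_j$ and $l_k$. By convexity, used first in $S'$ and then in $S$, each $(j,k)$ term is smallest for the uniform measure. Thus $J(\omega)\gtrsim\Sigma$.

Since $2p_0<\sigma$, we have $\Sigma\approx\sum_kk\epsilon_k^\sigma=\sum_kk^{-1}(\log k)^{-\lambda\sigma}$. Therefore $K_\lambda$ is removable if and only if $\lambda\leq1/\sigma$.

On the other hand, $C_{s,r}(K_\lambda)>0$ for all $\lambda$ if $sr\geq N$. If $sr<N$, then by \cite[Section 5.3]{AH} we have $C_{s,r}(K_\lambda)=0$ if and only if
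$$
\sum_k\big(l_k^{sr-d}\epsilon_k^{m-1}\big)^{r'-1}=\infty.
$$
This condition depends on $\lambda$ only when $sr=d$ and $(m-1)(r'-1)=\sigma/2$, and in that case it reads $\lambda\leq2/\sigma$. So no Bessel capacity vanishes precisely on the removable sets $K_\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{AH} D.R. Adams and L.I. Hedberg, {\it Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AP} D.R. Adams and M. Pierre, Capacitary strong type estimates in semilinear problems, {\it Ann. Inst. Fourier} {\bf41} (1991), 117--135.

\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf2} (1985), 185--212.

\bibitem{BNV1} M.-F. Bidaut-V\'eron, Q.-H. Nguyen and L. V\'eron, Quasilinear and Hessian Lane--Emden type systems with measure data, arXiv:1705.08136.

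\bibitem{BNV2} M.-F. Bidaut-V\'eron, Q.-H. Nguyen and L. V\'eron, Quasilinear elliptic equations with a source reaction term involving the function and its gradient and measure data, arXiv:1804.09419.

\bibitem{CZ1} H. Chen and F. Zhou, Classification of isolated singularities of positive solutions for Choquard equations, arXiv:1512.03181.

\bibitem{CZ2} H. Chen and F. Zhou, Isolated singularities of positive solutions for Choquard equations in sublinear case, arXiv:1610.09062.

\bibitem{GKS1} M. Ghergu, P. Karageorgis and G. Singh, Positive solutions for quasilinear elliptic inequalities and systems with nonlocal terms, arXiv:1905.03482.

\bibitem{GKS2} M. Ghergu, P. Karageorgis and G. Singh, Quasilinear elliptic inequalities with Hardy potential and nonlocal terms, arXiv:2009.04319.

\bibitem{GT} M. Ghergu and S.D. Taliaferro, Pointwise bounds and blow-up for Choquard--Pekar inequalities at an isolated singularity, arXiv:1512.03778.

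\bibitem{GY} M. Ghergu and Z. Yu, Isolated singularities for elliptic equations with convolution terms in a punctured ball, arXiv:2511.17149.

\bibitem{GJY} G. Gu, A. Jevnikar and Z. Yang, Isolated singularities for fractional Hartree equations, arXiv:2606.10990.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, {\it Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.

\bibitem{HJ} P. Honz\'{\i}k and B.J. Jaye, On the good-$\lambda$ inequality for nonlinear potentials, {\it Proc. Amer. Math. Soc.} {\bf140} (2012), 4167--4180.

\bibitem{JPW} B. Jawerth, C. P\'erez and G. Welland, The positive cone in Triebel--Lizorkin spaces and the relation among potential and maximal operators, {\it Contemp. Math.} {\bf107} (1990), 71--91.

\bibitem{KV} N.J. Kalton and I.E. Verbitsky, Nonlinear equations and weighted norm inequalities, {\it Trans. Amer. Math. Soc.} {\bf351} (1999), 3441--3497.

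\bibitem{KS} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, {\it Ann. Inst. Fourier} {\bf36} (1986), 207--228.

\bibitem{KKT} T. Kilpel\"ainen, T. Kuusi and A. Tuhola-Kujanp\"a\"a, Superharmonic functions are locally renormalized solutions, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf28} (2011), 775--795.

\bibitem{KM1} T. Kilpel\"ainen and J. Mal\'y, Degenerate elliptic equations with measure data and nonlinear potentials, {\it Ann. Scuola Norm. Sup. Pisa} {\bf19} (1992), 591--613.

\bibitem{KM2} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, {\it Acta Math.} {\bf172} (1994), 137--161.

\bibitem{LLM} V. Liskevich, S. Lyakhova and V. Moroz, Positive solutions to nonlinear $p$-Laplace equations with Hardy potential in exterior domains, {\it J. Differential Equations} {\bf232} (2007), 212--252.

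\bibitem{MV} V.G. Maz'ya and I.E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, {\it Ark. Mat.} {\bf33} (1995), 81--115.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, Nonexistence and optimal decay of supersolutions to Choquard equations in exterior domains, {\it J. Differential Equations} {\bf254} (2013), 3089--3145.

\bibitem{PV1} N.C. Phuc and I.E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type, {\it Ann. of Math.} {\bf168} (2008), 859--914.

\bibitem{PV2} N.C. Phuc and I.E. Verbitsky, Singular quasilinear and Hessian equations and inequalities, {\it J. Funct. Anal.} {\bf256} (2009), 1875--1906.

\bibitem{TW} N.S. Trudinger and X.-J. Wang, On the weak continuity of elliptic operators and applications to potential theory, {\it Amer. J. Math.} {\bf124} (2002), 369--410.

\end{thebibliography}

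\end{document}
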